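# The champion and the final ranking of multi-player leagues with ergodic strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the league model of Borga and Cavalli, in which N teams with i.i.d. strengths play a round-robin and each strength is modulated by a mixing process. Suppose that the law of the strengths has tail exponent γ<2 at its maximum and that the mixing coefficients are O(n^{-β}). For β>3−γ and every calendar, we prove that the quenched law of the champion is asymptotically, in total variation, the one given by independent Gaussian scores. The exponent 3−γ is optimal. For calendars chosen without knowledge of the strengths, we find the joint limit law of the winning score and of the champion's rank in strength. The limit law of this rank is new even for the Bradley–Terry model. An organiser who knows the strengths can instead force the champion into an arbitrarily small prescribed fraction of the league.

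We also answer the probabilistic questions raised by Borga and Cavalli. Their conjectured limit for the ranking holds uniformly at mixing rate o(1/n), provided the limit is continuous, and can fail at rate 1/n. We determine the local limit of the ranking, the number of seasons the strongest team needs to win, and the exponential order of the probability that the weakest team wins.

## 1 Introduction

The purpose of a league is to produce a champion and a ranking. Both depend on all the scores at once, so limit theorems for a single score do not describe them.

For equally strong players and independent matches, Huber [Hub63] located the highest score, and Malinovsky [Mal26] describes its Gumbel fluctuations. Less is known for unequal players. Ben-Naim and Hengartner [BNH07] predicted by scaling arguments that, with a fixed upset probability, about $\sqrt N$ teams can become champion, and that the best team needs order $N^3$ matches to prevail. Chetrite, Diel and Lerasle [CDL17] considered the Bradley–Terry model with i.i.d. strengths in $[0,1]$ whose law satisfies $\mu([1-u,1])=u^{\gamma+o(1)}$, with $\gamma<2$. They proved that the champion's rank in strength is $N^{1-\gamma/2+o(1)}$.

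Borga and Cavalli [BC22] introduced a model in which strengths vary from day to day. Matches are then dependent, and their order matters. They proved a quenched law of large numbers and a quenched central limit theorem for one team, and left the champion and the ranking as open problems. These problems are the subject of the present paper (see Section 1.4 for the statements).

### 1.1 The model

**Notation.** We write $[N]=\{1,\dots,N\}$, and $\bar\Phi$ for the standard Gaussian tail. The positive constants $c,C$ may change from line to line. They depend neither on $N$ nor on the calendar.

**The model.** Let $N$ be even. Team $i\in[N]$ has *strength* $s_i$, where $(s_i)_{i\ge1}$ is an i.i.d. sequence with law $\mu$ on $\mathbb R_+$. Its *form* $\xi^i$ is an independent copy of a stationary $\mathbb R_+$-valued process $\xi$ with marginal $\nu$.

A *calendar* assigns a day $d(i,j)=d(j,i)\in[N-1]$ to each pair of teams, so that every team plays once a day. Given the strengths and forms, the matches are independent, and $i$ beats $j$ with probability $f(s_i\xi^i_t,s_j\xi^j_t)$, where $t=d(i,j)$. The function $f:\mathbb R_+^2\to[0,1]$ is measurable, non-decreasing in its first variable, and satisfies $f(x,y)+f(y,x)=1$.

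Throughout, $\mathbb P$ is the quenched law, given the strengths. Let $X_{ij}$ indicate that $i$ beats $j$, and set
$$W_i=\sum_{j\ne i}X_{ij},\qquad m_i=\mathbb EW_i,\qquad v_i=\operatorname{Var}W_i .$$
The *champion* maximises $W_i$. Ties are broken arbitrarily.

A calendar may depend on the strengths. We call it *blind* if it does not. The *circle calendar* is given by $d(i,j)\equiv i+j$ and $d(i,N)\equiv2i$ modulo $N-1$, for $i,j<N$. We call it *seeded* if the teams are first relabelled by increasing strength.

Let $U,U'\sim\mu$ and $V,V'\sim\nu$ be independent. Define
$$F(s,u,x)=\mathbb Ef(sx,uV),\qquad p(s,u)=\mathbb EF(s,u,V),\qquad \ell(s)=\mathbb Ep(s,U),$$
$$c_h(s;u,u')=\operatorname{Cov}\big(F(s,u,\xi_t),F(s,u',\xi_{t+h})\big).$$
The limiting variance in the central limit theorem of [BC22] can be written as
$$v(s)=\mathbb E[p(1-p)(s,U)]+2\sum_{h\ge1}\mathbb Ec_h(s;U,U').$$

### 1.2 Goal of the paper

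Our first goal is the law of the champion. We also treat four questions from the open problems of [BC22]:

- Does the profile of all the scores converge, for every calendar?
- What is the local limit of the ranking, and does it depend on the calendar?
- How many seasons are needed for the strongest team to win?
- How likely is the weakest team to win?

### 1.3 Our assumptions

#### 1.3.1 Assumptions on the forms

Set $\alpha_0=1$ and, for $n\ge1$,
$$\alpha_n=\sup|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|,\qquad \psi_n=\sup\Big|\frac{\mathbb P(A\cap B)}{\mathbb P(A)\mathbb P(B)}-1\Big|.$$
The suprema are over $k$ and over events $A\in\sigma(\xi_t:t\le k)$, $B\in\sigma(\xi_t:t\ge k+n)$ of positive probability. As in [BC22], $\xi$ is *weakly mixing* if $|\mathbb P(A\cap B_t)-\mathbb P(A)\mathbb P(B_t)|\to0$ in Cesàro mean for all $A\in\sigma(\xi_1)$ and $B_t\in\sigma(\xi_t)$.

The *carry-over* between two teams is
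$$\kappa_{ij}=\sum_{k\ne i,j}\alpha_{|d(i,k)-d(j,k)|}.$$
It is large when $i$ and $j$ meet many opponents on nearby days. The name comes from the scheduling literature [Rus80].

#### 1.3.2 Assumptions on the strengths and on $f$

Each theorem specifies which of the following it uses.

- **(T)** The law $\mu$ is carried by $[0,1]$, and $\mu([1-u,1])=u^{\gamma+o(1)}$ as $u\to0$, with $\gamma\ge0$. The map $s\mapsto f(sx,y)$ is Lipschitz on $[1/2,1]$, uniformly in $x,y$. Each $p(\cdot,u)$ has a left derivative at $1$. Finally, $b:=\ell'(1^-)>0$ and $\mathbb E[f(1-f)(V,UV')]>0$.
- **(T+)** Assumption (T) holds, and $\mu([1-u,1])\sim au^\gamma$ with $a,\gamma>0$.
- **(C)** On $(0,\infty)^2$ the function $f$ is continuous with values in $(0,1)$. The law $\mu$ has no atoms, and $\nu(\{0\})=0$.
- **(E)** For some $\delta>0$, we have $\delta\le f(sx,uy)\le1-\delta$ for all $s,u\in\operatorname{supp}\mu$ and $x,y\in\operatorname{supp}\nu$.

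For the Bradley–Terry function $f(x,y)=x/(x+y)$ with positive forms, (T) reduces to the tail assumption of [CDL17].

### 1.4 Main results

#### 1.4.1 Results for the champion and the ranking

Except in Theorem 1.5, the statements hold for almost every sequence of strengths.

Let $H$ be the distribution function of $\mu$, with $H^{-1}(0)=\inf\operatorname{supp}\mu$. Let $\mathcal W_N$ be the piecewise linear function on $[0,1]$ whose value at $(r-1)/(N-1)$ is the score of the $r$-th weakest team. Borga and Cavalli conjectured that, for continuous $f$ and weakly mixing $\xi$, the process $\mathcal W_N/N$ converges to $\ell\circ H^{-1}$.

**Theorem 1.1** (Law of large numbers for the ranking). *Let $f$ be continuous. The following hold for every calendar.*

(a) *If $\xi$ is weakly mixing, then $\mathcal W_N/N\to\ell\circ H^{-1}$ in $L^1[0,1]$, in probability.*

(b) *If $\alpha_n=o(1/n)$, then $\max_i|W_i/N-\ell(s_i)|\to0$ in probability. The convergence in (a) is then uniform whenever $\ell\circ H^{-1}$ is continuous.*

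(c) *There is a model with $\alpha_n=O(1/n)$ and continuous $\ell\circ H^{-1}$ in which uniform convergence, and hence Skorokhod convergence, fails.*

We come to the main result. Let $G_i\sim\mathcal N(m_i,v_i)$, $i\in[N]$, be *independent*.

**Theorem 1.2** (Law of the champion).

(a) *Assume (T) with $\gamma<2$, and $\alpha_n=O(n^{-\beta})$ with $\beta>3-\gamma$. For every calendar,*
$$d_{TV}\big(\text{champion},\ \operatorname{argmax}_iG_i\big)\to0 .$$

(b) *Let $0<\gamma<2$ and $1<\beta<3-\gamma$. There is a model satisfying (T+) and $\alpha_n=O(n^{-\beta})$ in which this distance tends to $1$ for every calendar. In it, the number of teams stronger than the champion is $N^{1-\gamma+\gamma\zeta+o(1)}$ in probability, where $\zeta=\frac{2-\gamma}{1+\beta-\gamma}>\frac12$.*

For blind calendars the limit is explicit. Put $M=\sum_{j\le N}p(1,s_j)-\frac12$, $\sigma^2=v(1)$, and
$$x_N=\sqrt{(2-\gamma)\log N},\qquad h_N=\frac{\sigma}{b\,x_N\sqrt N},\qquad n_N=aNh_N^\gamma .$$
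Define $z_N$ by $\Gamma(\gamma+1)\,n_N\bar\Phi(z_N)=1$. Let $K_N$ be the number of teams stronger than the champion.

**Theorem 1.3** (Gamma–Gumbel limit). *Assume (T+) and the hypotheses of Theorem 1.2(a). For every blind calendar,*
$$\Big(\frac{K_N}{n_N},\ x_N\Big(\frac{\max_iW_i-M}{\sigma\sqrt N}-z_N\Big)\Big)\xrightarrow{d}(Z^\gamma,Z'),$$
*where $Z$ has density $y^{\gamma-1}e^{-y}/\Gamma(\gamma)$ and $Z'$ is an independent standard Gumbel variable.*

For instance, take the Bradley–Terry model with constant forms and uniform strengths on $[0,1]$. Then $K_N\sqrt{(\log2-\frac12)(\log N)/N}$ converges to a standard exponential variable.

Next we consider the local limit. By [Bor20], it is described by the frequencies of consecutive patterns. Fix $k$ and a permutation $\pi$ of $[k]$. Let $\pi_r$ be the pattern formed by the scores of the $r$-th to $(r+k-1)$-th weakest teams. Let $P_r(\pi)$ be the probability of $\pi$ for a centred Gaussian vector with the same covariance matrix as these scores. This matrix is computed in (4) and (5) below.

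**Theorem 1.4** (Local limit). *Assume (C) and $\sum\alpha_n<\infty$. For every calendar,*
$$\frac1N\sum_r\big(\mathbf 1_{\pi_r=\pi}-P_r(\pi)\big)\to0\quad\text{in probability}.$$
*For every blind calendar, the frequency of $\pi$ tends to $1/k!$. For the seeded circle calendar, it tends to $\int P^s(\pi)\,d\mu(s)$. Here $P^s$ refers to the centred stationary Gaussian sequence with covariances*
$$C_s(0)=\mathbb E[p(1-p)(s,U)]+2\sum_{h\ge1}\mathbb Ec_h(s;U,U),\qquad C_s(h)=\mathbb Ec_h(U;s,s)\quad(h\ge1).$$

Now let the same teams play $R_N\ge1$ independent seasons with the same calendar. Let $\Pi_N$ be the quenched probability that the strongest team has the highest total, and put $r_N=R_NN^{1-2/\gamma}$.

**Theorem 1.5** (Number of seasons). *Assume (T+), with any $\gamma>0$, and $\sum\alpha_n<\infty$. For every calendar, $\Pi_N\to1$ in probability over the strengths if and only if $r_N\to\infty$. If the calendar is blind and $r_N\to r\in(0,\infty)$, then $\Pi_N$ converges in law to*
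$$\mathbb P\Big(\operatorname{argmax}_{j\ge1}\big\{\sigma g_j-b\sqrt r\,(\chi_j/a)^{1/\gamma}\big\}=1\ \Big|\ \chi\Big).$$
*Here $\chi_1<\chi_2<\cdots$ is a unit-rate Poisson process, and the $g_j$ are independent standard Gaussians.*

**Theorem 1.6** (The weakest team). *Assume (E) and $\psi_n=o(n^{-2})$. Let $w$ be the weakest team.*

(a) *For every calendar,*
$$\log\mathbb P(w\text{ is champion})=\inf_{\theta\in\mathbb R_+^N}\log\mathbb E\exp\Big(\sum_j\theta_j(W_w-W_j)\Big)+o(N).$$

(b) *Suppose also that $f$ is continuous and that $\mu$ has compact support with endpoints $s_-\le s_+$. If the calendar is blind and $\max_j\kappa_{wj}=o(N)$, then*
$$-\frac1N\log\mathbb P(w\text{ is champion})\to\mathcal I:=\sup_{\theta\ge0}\{\theta\ell(s_+)-\Lambda(\theta)\}.$$
*Here, for i.i.d. $U_t\sim\mu$, the function $\Lambda$ is the deterministic almost sure limit*
$$\Lambda(\theta)=\lim_{T\to\infty}\frac1T\log\mathbb E\Big[\prod_{t\le T}\big(1+(e^\theta-1)F(s_-,U_t,\xi_t)\big)\ \Big|\ (U_t)_t\Big].$$

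The condition on $\kappa$ holds almost surely if the days of any calendar are shuffled uniformly at random. Indeed, $\kappa_{ij}$ then has bounded mean and changes by $O(1)$ under a transposition of days, so Azuma's inequality applies.

#### 1.4.2 Originality of our results and ideas of the proofs

The Poisson approximation in [Mal26] rests on negative association of the scores. That property fails here: for the circle calendar, two scores can have a positive correlation of order one. The replacement is the following consequence of the definition of a calendar:
$$\sum_{j\ne i}\kappa_{ij}\le2N\sum_{h\ge1}\alpha_h.\tag{1}$$
To see it, fix $i$ and $k$, and note that the days $d(j,k)$ are distinct. Thus each team is appreciably correlated with only a few others, whatever the calendar. The randomness of the individual matches then prevents two correlated teams from reaching the top together.

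We turn this into a proof by the method of moments, as is classical for maximum degrees of random graphs [Bol80]; see [IRZZ21] for general criteria of extremal independence. To reach the exponent $3-\gamma$, we discard atypical forms one team at a time, and only among the teams able to win.

For Theorem 1.6 we compare a $\psi$-mixing process with independent blocks, as in [Bry92]. This comparison is too costly if applied to all the matches. We first reduce the problem to boundedly many teams, by a greedy selection borrowed from totally corrective boosting [WLR06].

### 1.5 An example: three effects of the calendar

**Example 1.7.** Take $f(x,y)=f_*(x,y):=(1+x)/(2+x+y)$ and $\mu$ uniform on $[1/2,1]$. Let $\xi$ be the symmetric Markov chain on $\{1,2\}$ with second eigenvalue $\tau\in(0,1)$. All the assumptions of Section 1.3 hold, with $\gamma=1$ and exponential mixing. With $g(s,u)=F(s,u,2)-F(s,u,1)>0$, we have
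$$c_h(s;u,u')=\tfrac14\tau^{|h|}g(s,u)g(s,u').$$

*(i) The local limit depends on the calendar.* In the seeded limit, two consecutive increments have correlation
$$\rho=-\frac12+\frac{C_s(1)-C_s(2)}{2(C_s(0)-C_s(1))}>-\frac12 .$$
Hence $P^s(123)=\frac14+\frac{\arcsin\rho}{2\pi}>\frac16$. This confirms a prediction of [BC22].

*(ii) The organiser can choose where the champion comes from.* Fix an even $K$, let $2K$ divide $N$, and split the teams into $K$ divisions according to their labels modulo $K$. The divisions first play internally and then against one another. Use the seeded circle calendar inside the first division, and schedule all other matches blindly.

Consider the teams with $s_i\to1$. By Lemma 2.1, applied to each phase, $v_i/N\to\sigma^2$ outside the first division. Inside it, with one exception,
$$\frac{v_i}N\to\sigma^2+\frac{\tau\operatorname{Var}g(1,U)}{2K(1-\tau)}>\sigma^2.$$
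The inequality holds because $g(1,\cdot)$ is a non-constant rational function. By (7), a division with limiting variance $\varsigma^2$ has $\max G_i=M+(\varsigma+o(1))\sqrt{N\log N}$. Theorem 1.2 now shows that the champion belongs to the first division with probability tending to $1$. No expected score has been changed.

*(iii) Carry-over works against the weakest team.* For the blind circle calendar, almost surely
$$\limsup_N\,-\tfrac1N\log\mathbb P(w\text{ is champion})>\mathcal I.$$
So the condition on $\kappa$ in Theorem 1.6(b) cannot be removed. We prove this at the end of Section 5.

### 1.6 Open problems

- Theorem 1.2 leaves open the critical line $\beta=3-\gamma$.
- Which random orders occur as local limits when the calendar depends on the strengths?
- How small can a set of teams be if the organiser can force it to contain the champion?
- We do not address the calibration to real data proposed in [BC22].

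## 2 Proof of the law of large numbers

We begin with a decomposition used in all the proofs. Write $W_i=m_i+A_i+B_i$, where
$$A_i=\sum_{j\ne i}\big(F(s_i,s_j,\xi^i_{d(i,j)})-p(s_i,s_j)\big),\qquad B_i=\sum_{j\ne i}\big(X_{ij}-F(s_i,s_j,\xi^i_{d(i,j)})\big).$$
The mean $m_i=\sum_{j\le N}p(s_i,s_j)-\frac12$ is non-decreasing in $s_i$. The variables $A_i$ are independent. Given $\xi^i$, the terms of $B_i$ are independent and centred, so
$$\mathbb P(|B_i|\ge x\mid\xi^i)\le2e^{-2x^2/N}.\tag{2}$$
If $\sum\alpha_n<\infty$, this and Lemma A.1(b) give, for every fixed $\rho\ge1$,
$$\mathbb P(|W_i-m_i|\ge x)\le C(N/x^2)^\rho+CN\alpha_{\lfloor cx\rfloor}/x.\tag{3}$$

Matches with no team in common are independent. Conditioning on the form of the common team gives
$$v_i=\sum_{j\ne i}p(1-p)(s_i,s_j)+\sum_{j,k\ne i,\ j\ne k}c_{d(i,k)-d(i,j)}(s_i;s_j,s_k).\tag{4}$$
Since $|c_h|\le\alpha_{|h|}$, summability of $\alpha$ implies $v_i\le CN$ and
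$$\operatorname{Cov}(W_i,W_j)=\sum_{k\ne i,j}c_{d(j,k)-d(i,k)}(s_k;s_i,s_j)+O(1).\tag{5}$$
The $O(1)$ collects the terms involving the match between $i$ and $j$. The sum in (5) is at most $\kappa_{ij}$ in absolute value.

*Proof of Theorem 1.1.* Each $p(\cdot,u)$ is monotone, so the Glivenko–Cantelli argument gives $\max_i|m_i/N-\ell(s_i)|\to0$ almost surely.

(a) Let $\epsilon_h$ be the supremum of $|\operatorname{Cov}(\mathbf 1_I(\xi_1),\mathbf 1_{I'}(\xi_{1+h}))|$ over half-lines $I,I'$. Half-lines form a totally bounded family in $L^1(\nu)$, so weak mixing implies that $\epsilon_h\to0$ in Cesàro mean. The monotone function $F(s,u,\cdot)$ is a mixture of indicators of half-lines, and so $|c_h|\le\epsilon_{|h|}$. By (4), $\max_iv_i=o(N^2)$.

It follows that $\mathcal W_N(x)/N\to\ell(H^{-1}(x))$ in probability at every continuity point $x\in(0,1)$ of $H^{-1}$. Dominated convergence concludes.

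(b) Lemma A.1(b) with $\rho=2$ gives
$$\mathbb P(|A_i|\ge\varepsilon N)\le C(\log N/N)^2+C\alpha_{\lfloor c\varepsilon N\rfloor}=o(1/N).$$
With (2) and a union bound, this proves the first assertion. The interpolation of the ordered values $\ell(s_i)$ is monotone, lies between the extreme values of $\ell\circ H^{-1}$, and converges on a dense set. It therefore converges uniformly if the limit is continuous.

(c) For $\beta>0$, let $(L_u)_{u\in\mathbb Z}$ be i.i.d. non-negative integers with $\mathbb P(L_u\ge n)=\frac12n^{-1-\beta}$ for $n\ge1$. Define the *streak process* by $\xi_t=2$ if $t\in[u,u+L_u)$ for some $u$, and $\xi_t=1$ otherwise. Both values have positive probability. An interval starting at or before $k$ reaches $k+n$ with total probability $O(n^{-\beta})$, so $\alpha_n=O(n^{-\beta})$.

With $f=f_*$ and strengths in $[1/2,1]$, we have
$$A_i=\sum_tg_{i,t}\big(\mathbf 1_{\xi^i_t=2}-\nu(2)\big),\qquad c\le g_{i,t}\le1.\tag{6}$$
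Take $\beta=1$ and $\mu$ uniform on $[1/2,1]$. Each team, independently, has form $2$ for the whole season with probability at least
$$1-\prod_{n\ge N}\big(1-\tfrac12n^{-2}\big)\ge c/N.$$
So, with probability bounded away from zero, some team has $A_i\ge cN$. By (2), uniform convergence fails. ∎

We record the asymptotics of (4) and (5) for later use.

**Lemma 2.1.** *Let $\sum\alpha_n<\infty$. The following hold almost surely.*

(a) *For a blind calendar, $\max_i|v_i-Nv(s_i)|=O\big(N^{2/3}+\sum_h\min(h,N)\alpha_h\big)=o(N)$.*

(b) *Assume (C) and use the seeded circle calendar. Uniformly over $r<N$ with $s_r$ in a compact subset of $(0,\infty)$, we have $v_r/N-C_{s_r}(0)\to0$. For fixed $h\ge1$, we also have $\operatorname{Cov}(W_r,W_{r+h})/N-C_{s_r}(h)\to0$, provided that $r+h<N$ and $s_{r+h}-s_r\to0$.*

*Proof.* (a) Given $s_i$, the expression (4) has mean $Nv(s_i)+O(1+\sum_h\min(h,N)\alpha_h)$. Changing another strength changes it by $O(1)$. Apply McDiarmid's inequality and the Borel–Cantelli lemma.

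(b) With $O(h)$ exceptions, the opponents of $r$ on days $t$ and $t+h$ have ranks differing by $h$. All but $o(N)$ of these pairs have strengths differing by $o(1)$. Likewise, all but $O(h)$ teams meet $r+h$ exactly $h$ days after $r$. Insert this in (4) and (5). The claims follow from the continuity of $c_h$, the bound $|c_h|\le\alpha_{|h|}$, and the convergence of the empirical law of the strengths. ∎

## 3 Proof of the limit theorems for the champion

We first collect some almost sure properties of the strengths under (T). Put
$$D_i=M-m_i=\sum_{j\le N}\big(p(1,s_j)-p(s_i,s_j)\big).$$
The function
$$u\mapsto\sup_{1-h\le s<1}\Big|\frac{p(1,u)-p(s,u)}{1-s}-\partial_sp(1^-,u)\Big|$$
tends to zero boundedly as $h\to0$. By the law of large numbers, $D_i=(b+o(1))N(1-s_i)$ uniformly as $N\to\infty$ and $s_i\to1$. By monotonicity, $D_i\ge cN(1-s_i)$ for all $i$.

By Chernoff's bound and the Borel–Cantelli lemma, $\#\{i:1-s_i\le u\}\sim N\mu([1-u,1])$, uniformly over those $u$ for which the right-hand side exceeds $\log^2N$. For $\gamma<2$ this yields
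$$\#\{i:D_i\le x\}=N^{1+o(1)}(x/N)^\gamma\qquad\text{uniformly for }\sqrt N\le x\le N.\tag{7}$$
Finally, by the Lipschitz assumption, all teams with $s_i$ close enough to $1$ satisfy
$$v_i\ge\sum_{j\ne i}\mathbb E[f(1-f)(s_iV,s_jV')]\ge cN.\tag{8}$$

Assume now the hypotheses of Theorem 1.2(a), and let $\Psi(u)=\sum_i\mathbb P(G_i>u)$. This function is continuous and strictly decreasing on $[M,\infty)$. For fixed $\lambda>0$, define $u(\lambda)$ by $\Psi(u(\lambda))=\lambda$. At least $N^c$ teams have $D_i\le\sqrt N$ and $v_i\ge cN$. Consequently
$$u(\lambda)\ge M+c\sqrt{N\log N},\qquad \max_i\mathbb P(G_i>u(\lambda))\le N^{-c}.\tag{9}$$

Theorems 1.2(a) and 1.3 rest on the next result, which is proved after them.

**Proposition 3.1.** *Fix $\lambda>0$. Uniformly over calendars and over thresholds $u_i\in[u(\lambda),\infty]$,*
$$\mathbb P(W_i\le u_i\text{ for all }i)=\exp\Big(-\sum_i\mathbb P(G_i>u_i)\Big)+o(1).$$

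By (9), the same formula holds with $G$ in place of $W$.

*Proof of Theorem 1.2(a).* Take arbitrary sets $S_N\subset[N]$. Let $Y_N=\Psi(M\vee\max_{S_N}W_i)$, and define $Y_N'$ similarly for the complement. Put $g_N(y)=\sum_{i\in S_N}\mathbb P(G_i>u(y))$. Proposition 3.1 gives
$$\mathbb P(Y_N\ge y,\ Y'_N\ge y')=e^{-g_N(y)}\,e^{-(y'-g_N(y'))}+o(1).$$
Both $g_N(y)$ and $y-g_N(y)$ are non-decreasing, so $g_N$ is $1$-Lipschitz.

Along any subsequence on which $g_N$ converges, $(Y_N,Y'_N)$ converges in law to a pair of independent $[0,\infty]$-valued variables. These have no finite atoms, and their minimum is exponential. They are thus almost surely distinct. The Gaussian scores give the same limit. Hence the probabilities that the champion and $\operatorname{argmax}_iG_i$ belong to $S_N$ differ by $o(1)$. Since the sets were arbitrary, the theorem follows. ∎

*Proof of Theorem 1.3.* Teams with $D_i>N^{2/3}$ contribute $o(1)$ to $\Psi(M)$, so we consider only the others. The bound
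$$|c_h(s;u,u')-c_h(1;u,u')|\le\min\{C(1-s),2\alpha_h\}$$
and $\beta>1$ show that $v$ is Hölder continuous at $1$. By Lemma 2.1(a), $v_i=\sigma^2N(1+O(N^{-c}))$.

Set
$$y_i=\frac{x_ND_i}{\sigma\sqrt N}=(1+o(1))\frac{1-s_i}{h_N},\qquad u=M+\sigma\sqrt N\Big(z_N+\frac t{x_N}\Big).$$
Then
$$\mathbb P(G_i>u)=(1+o(1))\,\bar\Phi\big(z_N+(t+y_i)/x_N\big)+O(N^{-2}).$$
Since $z_N\sim x_N$, the ratio $\bar\Phi(z_N+(t+y)/x_N)/\bar\Phi(z_N)$ tends to $e^{-t-y}$ locally uniformly. For fixed $t$, it is at most $Ce^{-y/2}$ for $y\ge0$. Moreover, $\#\{i:y_i\le y\}$ is asymptotic to $n_Ny^\gamma$ for fixed $y>0$, and is always at most $Cn_N(1+y)^\gamma$. Therefore, for $0<y\le\infty$,
$$\sum_{i:\,y_i\le y}\mathbb P(G_i>u)\to e^{-t}\,\mathbb P(Z\le y).$$

By Proposition 3.1, the rescaled maxima over $\{y_i\le y\}$ and its complement converge to independent variables. Their distribution functions are $\exp(-e^{-t}\mathbb P(Z\le y))$ and $\exp(-e^{-t}\mathbb P(Z>y))$. The first variable is the larger one and is at most $t$ with probability $\mathbb P(Z\le y)\exp(-e^{-t})$. The asymptotics of $\#\{i:y_i\le y\}$ convert this into the statement for $K_N$. ∎

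*Proof of Proposition 3.1.* Fix a small $\eta>0$, and write $p_i=\mathbb P(G_i>u_i)$.

**Step 1: reduction to the contenders.** Let $J=\{i:D_i\le N^{1/2+\eta}\}$. Use (3) with $\rho>1/\eta$, together with (7). Summing over dyadic $x\ge\sqrt N$, we get
$$\sum_{i\notin J}\mathbb P(W_i>M)\le o(1)+\sum_xN^{2-\gamma+o(1)}x^{\gamma-1-\beta}\le o(1)+N^{(3-\gamma-\beta)/2+o(1)}\to0.\tag{10}$$
Also $\sum_{i\notin J}p_i\to0$. We may thus restrict to $J$. This set has at most $N^{1-\gamma/2+O(\eta)}$ elements, and (8) holds on it.

**Step 2: typical forms.** For $i\in J$, split the days into blocks of length $\lfloor N^{1/2-\eta}\rfloor$, separated by gaps of length $q=\lfloor N^{1/2-5\eta}\rfloor$. Apply Lemma A.1(a) to the block sums of $A_i$, with independent auxiliary randomness for each team. Let $A_i^*$ be the sum of the resulting independent variables.

There are $O(N^{1-4\eta})$ gap days, and $\sum_{h>q}\alpha_h=O(q^{1-\beta})$. Hence $\operatorname{Var}A_i^*=\operatorname{Var}A_i+O(N^{1-c})$.

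Define
$$V_i=\operatorname{Var}(B_i\mid\xi^i),\qquad \bar V_i=\mathbb EV_i,\qquad T_i=\sum_{j\ne i}\mathbb E\big[f(1-f)(s_i\xi^i_{d(i,j)},s_jV')\mid\xi^i\big].$$
Both $V_i$ and $T_i$ are sums of bounded functions of single days. We have $\bar V_i\ge\mathbb ET_i\ge cN$ and
$$\operatorname{Var}A_i^*+\bar V_i=v_i+O(N^{1-c}).\tag{11}$$
Let $\mathcal G_i$ be the event that
$$|A_i-A_i^*|\le N^{1/2-\eta},\qquad|V_i-\bar V_i|\le N^{1-\eta},\qquad T_i\ge\tfrac12\mathbb ET_i.$$

By Markov's inequality, the coupling error exceeds $\frac12N^{1/2-\eta}$ with probability at most $CN^{1/2+\eta}\alpha_q$. Lemma A.1(b), with $\rho$ large, controls the sum over the gap days and the fluctuations of $V_i$ and $T_i$. Together these give $\mathbb P(\mathcal G_i^c)\le N^{(1-\beta)/2+O(\eta)}$. For $\eta$ small enough,
$$\sum_{i\in J}\mathbb P(\mathcal G_i^c)\le N^{(3-\gamma-\beta)/2+O(\eta)}\to0.\tag{12}$$

Put $E_i=\mathcal G_i\cap\{W_i>u_i\}$ and $E_S=\bigcap_{i\in S}E_i$. By (12) and the Bonferroni inequalities, it suffices to prove that, for each fixed $k$,
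$$\sum_{S\subset J,\ |S|=k}\mathbb P(E_S)=\frac1{k!}\Big(\sum_{i\in J}p_i\Big)^k+o(1).\tag{13}$$

**Step 3: conditioning on the forms in $S$.** Let $\mathcal F_S$ be generated by the forms and auxiliary variables of the teams in $S$. Let $\tilde B_i$ be $B_i$ without the matches inside $S$, so that $|B_i-\tilde B_i|\le k$.

Given $\mathcal F_S$, the vector $(\tilde B_i)_{i\in S}$ is a sum of independent bounded centred vectors, one for each opponent outside $S$. On $\bigcap_{i\in S}\mathcal G_i$, its conditional covariance matrix $\mathcal C$ satisfies, for $i\ne j$,
$$\mathcal C_{ii}=\bar V_i+O(N^{1-\eta}),\qquad|\mathcal C_{ij}|\le\kappa_{ij},\qquad|\mathcal C_{ij}|\le(1-c_0)\sqrt{v_iv_j},\tag{14}$$
with a constant $c_0\in(0,1)$. For the last bound, condition further on all the forms. Different matches then become independent, so the Cauchy–Schwarz inequality gives
$$|\mathcal C_{ij}|\le\sqrt{(V_i-T_i)(V_j-T_j)}.$$
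Now use $T_i\ge cN$ and $\bar V_i\le v_i\le CN$.

Call $i$ and $j$ *linked* if $\kappa_{ij}>N/\log^6N$. By (1), each team is linked to at most $C\log^6N$ others.

**Step 4: sets with no linked pair.** Apply Lemma A.2 conditionally on $\mathcal F_S$, with $\varepsilon=\sqrt N/\log N$. This replaces $\tilde B$ by a Gaussian vector with covariance $\mathcal C$. By (14) and the inequality $\|P^{1/2}-Q^{1/2}\|\le\|P-Q\|^{1/2}$ for positive semidefinite matrices, we can couple that vector with independent $\mathcal N(0,\bar V_i)$ variables. The error is at most $\varepsilon$ outside an event of superpolynomially small probability.

For every fixed $K$, uniformly in $x\in\mathbb R$,
$$\bar\Phi(x+O(1/\log N))=(1+o(1))\bar\Phi(x)+O(N^{-K}).$$
Hence, on $\bigcap_{i\in S}\mathcal G_i$,
$$\mathbb P(E_S\mid\mathcal F_S)=(1+o(1))\prod_{i\in S}\bar\Phi\Big(\frac{u_i-m_i-A_i^*}{\sqrt{\bar V_i}}\Big)+O(N^{-k-1}).$$
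The pairs $(\mathbf 1_{\mathcal G_i},A_i^*)$ are independent. Taking expectations gives
$$\mathbb P(E_S)=(1+o(1))\prod_{i\in S}\tilde p_i+O(N^{-k-1}),\qquad \tilde p_i:=\mathbb E\Big[\mathbf 1_{\mathcal G_i}\bar\Phi\Big(\frac{u_i-m_i-A_i^*}{\sqrt{\bar V_i}}\Big)\Big].$$

Next apply Lemma A.2, with the same $\varepsilon$, to $A_i^*$, whose summands are bounded by $N^{1/2-\eta}$. By (11),
$$\tilde p_i=(1+o(1))p_i+O\big(N^{-2}+\mathbb P(\mathcal G_i^c)\big).$$
Thus $\sum_{i\in J}|\tilde p_i-p_i|\to0$. By (9), tuples with a repeated index or a linked pair contribute $o(1)$ to $(\sum p_i)^k$. So the sets with no linked pair contribute the right-hand side of (13).

**Step 5: sets with a linked pair.** Put
$$y_l=\min\Big\{\frac{u(\lambda)-m_l}{\sqrt{v_l}},\ 2\sqrt{\log N}\Big\},\qquad Z_l=\frac{A_l^*+\tilde B_l}{\sqrt{v_l}}.$$
Then $y_l\ge c\sqrt{\log N}$ and $\sum_{l\in J}\bar\Phi(y_l)\le\lambda+1$.

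Choose a linked pair $i,j\in S$ with $y_i\le y_j$. Choose a set $S'\ni i$ containing one team from each connected component of the graph of links on $S$. Define
$$\Xi=\sum_{l\in S'\setminus\{i\}}y_lZ_l+\frac{y_i}{2-c_0}(Z_i+Z_j),\qquad Q=\sum_{l\in S'\setminus\{i\}}y_l^2+\frac{2y_i^2}{2-c_0}.$$
On $E_S$ we have $\Xi\ge Q-o(1)$.

A sum of independent centred variables bounded by $h\le1$ has exponential moment at most $\exp(\frac{1+h}2\operatorname{Var})$. Use this first for $\tilde B$ given $\mathcal F_S$, and then for the $A_l^*$, with $h=O(N^{-\eta}\sqrt{\log N})$. By (11) and (14), the two variances add up to at most $Q+o(1)$. Indeed, covariances between different components contribute only $O(\log^{-5}N)$. Markov's inequality gives
$$\mathbb P(E_S)\le e^{-Q/2+o(1)}\le N^{-c}\prod_{l\in S'}\bar\Phi(y_l).$$
The last step uses $2/(2-c_0)>1$ and $y_i^2\ge c\log N$.

Each $S'$ arises from at most $(\log N)^{O(1)}$ sets $S$. The total contribution of these sets is therefore $o(1)$, which proves (13). ∎

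*Proof of Theorem 1.2(b).* Use $f_*$, the streak process with parameter $\beta$, and the law on $[1/2,1]$ with $\mu([1-u,1])=(2u)^\gamma$. Let $x=N^z$ with $\frac12<z<1$. We claim that
$$\mathbb P(A_i\ge3x)\ge cNx^{-1-\beta}.\tag{15}$$

Let $y=\lceil Kx\rceil$ with $K$ a large constant. For $u\in[N/2]$, let $\mathcal U_u$ be the event that $u$ is the only index in $[N/2]$ with $L_u\ge y$. These events are disjoint. Replace $L_u$ by an independent copy $L'_u$, and let $A'$ be the sum (6) for the modified process, restricted to the days outside $[u,u+y)$.

The variable $A'$ is centred, has variance $O(N)$, and is independent of $L_u$. On $\{L_u\ge y>L'_u\}$, monotonicity gives $A_i\ge A'+cy$. Since $Ny^{-1-\beta}\to0$ and $\mathbb P(A'<-x)\to0$, we obtain
$$\mathbb P(\mathcal U_u,\ A_i\ge3x)\ge(1-o(1))\,\mathbb P(L_u\ge y).$$
Summing over $u$ proves (15).

Note that $2-\gamma+\zeta(\gamma-1-\beta)=0$. Fix $0<\varepsilon<\zeta-\frac12$, and put $\varepsilon'=\gamma\varepsilon/(2+2\beta)$ and $x=N^{\zeta-\varepsilon'}$. The following three statements hold with probability tending to $1$.

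- Some score exceeds $M+x$. Indeed, by (7) and (15), the independent events $\{A_i\ge3x\}$ with $D_i\le x$ have total probability tending to infinity, while (2) controls all the $B_i$.
- No team with $D_i\ge N^{\zeta+\varepsilon}$ exceeds $M$. This is the dyadic sum in (10), started at $N^{\zeta+\varepsilon}$.
- No team with $D_i\le N^{\zeta-\varepsilon}$ exceeds $M+x$. By (3) and (7), the expected number that do is at most $N^{-\gamma\varepsilon+(1+\beta)\varepsilon'+o(1)}+o(1)$.

So the champion has $D_i=N^{\zeta+o(1)}$, and the counting estimate preceding (7) gives its rank. The maximiser of the $G_i$ has $D_i=O(\sqrt{N\log N})$ with probability tending to $1$. The two laws are thus asymptotically singular. ∎

## 4 Proof of the local limit and of the threshold for repeated seasons

Both theorems follow from a joint central limit theorem, proved at the end of this section. Let $W_i^R$ be the total score over $R$ seasons.

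**Proposition 4.1.** *Let $\sum\alpha_n<\infty$, and fix $k$ and $t\in\mathbb R^k$. Uniformly over $R\ge1$, strengths, calendars and sets $S$ of $k$ teams,*
$$\mathbb E\exp\Big(\frac{\mathrm i\,t\cdot(W_S^R-Rm_S)}{\sqrt{RN}}\Big)-\exp\Big(-\frac{\operatorname{Var}(t\cdot W_S)}{2N}\Big)\to0.$$

Conditioning on all the forms shows that
$$\operatorname{Var}(t\cdot W_S)\ge\sum_{i\in S}t_i^2\sum_{j\notin S}\mathbb E[f(1-f)(s_iV,s_jV')].$$
All subsequential Gaussian limits below are therefore non-degenerate, and ties are negligible.

*Proof of Theorem 1.4.* After discarding an arbitrarily small proportion of the windows of $k$ consecutive teams, we may assume that their strengths lie in a compact subset of $(0,\infty)$. The means are ordered and lie in $[0,N]$. So in all but $o(N)$ of the remaining windows, the means differ by at most $N^{1/4}$ and the strengths by $o(1)$. For these windows, Proposition 4.1 and compactness give $\mathbb P(\pi_r=\pi)=P_r(\pi)+o(1)$.

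By (1) and (5), all but $o(N^2)$ pairs of windows have cross-covariances $O(\sqrt N)$. Proposition 4.1 for $2k$ teams shows that their patterns are asymptotically independent. Chebyshev's inequality proves the first assertion. Lemma 2.1(b) then gives the seeded case.

For a blind calendar, consider
$$N^{-2}\sum_{i\ne j}\kappa_{ij}\,\mathbf 1_{|H(s_i)-H(s_j)|\le\varepsilon}.$$
The $H(s_i)$ are independent and uniform. By (1), this quantity has mean at most $C\varepsilon$, and changing one strength changes it by at most $C/N$. By McDiarmid's inequality, its upper limit is almost surely at most $C\varepsilon$.

The largest spacing of the $H(s_i)$ tends to zero. Hence, in all but $o(N)$ windows, the off-diagonal covariances are $o(N)$. The diagonal entries are asymptotically equal, by Lemma 2.1(a) and the continuity of $v$. Thus $P_r(\pi)\to1/k!$ for these windows. ∎

*Proof of Theorem 1.5.* Write $R=R_N$, and let $\hat s_1\ge\hat s_2\ge\cdots$ be the ordered strengths. Under (T+), the variables $N^{1/\gamma}(1-\hat s_j)$ converge jointly to $(\chi_j/a)^{1/\gamma}$. For the teams with $s_i\to1$,
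$$\frac{RD_i}{\sqrt{RN}}=(b+o(1))\sqrt{r_N}\,N^{1/\gamma}(1-s_i).\tag{16}$$
If $r_N$ is bounded along a subsequence, the normalised gap between the two highest means is tight along it. Proposition 4.1 then excludes $\Pi_N\to1$.

Suppose now that $r_N\ge r_0>0$. Call a team *far* if $1-s_i\ge KN^{-1/\gamma}$. Group the far teams according to the dyadic size $u$ of $1-s_i$. Each group has expected size at most $CNu^\gamma$. We bound $\mathbb P(W_i^R-Rm_i\ge RD_i/2)$ in two cases.

- If $\gamma<2$, Chebyshev's inequality gives the bound $C/(RNu^2)$. Its sum over the far teams has expectation at most $CK^{\gamma-2}/r_0$.
- If $\gamma\ge2$, apply (3) to the concatenated seasons, whose mixing coefficients are still at most $\alpha_n$. With $\rho=\gamma$, this gives the bound $C(RNu^2)^{-\gamma}+C\alpha_{\lfloor cNu\rfloor}/u$. Its sum has expectation at most
$$CK^{-\gamma}r_0^{-\gamma}+C\sum_uNu\,\alpha_{\lfloor cNu\rfloor}.$$
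The last sum tends to zero, because $Nu\ge c\sqrt N$ and $\sum_k2^k\alpha_{2^k}<\infty$.

So, outside an event whose probability is small for large $K$ and $N$, every far team has total at most $RM-cK\sqrt{r_NRN}$. By (16) and Chebyshev's inequality, the strongest team has total $RM-O_P(\sqrt{r_NRN})$. Far teams can therefore be neglected, and the number of the others is tight.

If $r_N\to\infty$, the normalised gaps in (16) diverge, and Chebyshev's inequality gives $\Pi_N\to1$.

If $r_N\to r$ and the calendar is blind, then the labels of the $k$ strongest teams are uniformly distributed, up to a negligible event of ties. By (1), their carry-overs are $O_P(1)$. By Lemma 2.1(a), their variances are $(\sigma^2+o(1))N$. Proposition 4.1 and (16), followed by $k\to\infty$, give the stated limit. ∎

*Proof of Proposition 4.1.* Remove the matches inside $S$ from the $B_i$. This costs $O(\sqrt R)$ in $L^2$. Given the forms in $S$, what remains of $t\cdot B_S$ is a sum of independent bounded centred variables, indexed by the seasons and the opponents $j\notin S$.

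In one season, the conditional variance $q_j$ of the $j$-th term is a bounded function of $(\xi^i_{d(i,j)})_{i\in S}$. Decoupling the independent forms one at a time gives
$$|\operatorname{Cov}(q_j,q_{j'})|\le C\sum_{i\in S}\alpha_{|d(i,j)-d(i,j')|}.$$
The total conditional variance thus has variance $O(RN)$. By Lyapunov's theorem, the conditional characteristic function of the normalised sum differs by $o(1)$ in $L^1$ from that of a Gaussian with deterministic variance.

It remains to treat the variables $A_i$, $i\in S$. They are independent, measurable with respect to the conditioning, and covered by Lemma A.3. ∎

## 5 Proof of the large deviation estimates

*Proof of Theorem 1.6(a).* The upper bound is Markov's inequality. For the lower bound, fix $0<\varepsilon<\delta/8$ and a large integer $q$, and set $L=\lceil q/\varepsilon\rceil$.

**Step 1: independent blocks.** Split the season into blocks of $L$ days separated by gaps of $q$ days. Let $W_j^\circ$ count the wins on block days, so that $0\le W_j-W_j^\circ\le\varepsilon N$. Let $\mathbb P^*$ be the law under which the blocks of each form are independent, with their original marginals.

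The matches of $k$ given teams involve at most $2kN$ pairs (team, block). Applying $\psi$-mixing successively, every non-negative function $\phi$ of their block-day results satisfies
$$e^{-4kN\psi_q}\,\mathbb E^*\phi\le\mathbb E\phi\le e^{4kN\psi_q}\,\mathbb E^*\phi.\tag{17}$$

Put $Y_j=W_w^\circ-W_j^\circ$ for $j\ne w$, and $\Lambda^*(\theta)=N^{-1}\log\mathbb E^*e^{\theta\cdot Y}$. Given any forms, with probability at least $\delta^N/2$, team $w$ wins all its matches and every other team loses at least $\delta N/2$ block-day matches. With $K_0=1+\log(1/\delta)$, it follows that
$$\Lambda^*(\theta)\ge\delta\|\theta\|_1/4-K_0\qquad(\theta\ge0).$$
Thus $\Lambda^*\ge-K_0$, and $\Lambda^*(\theta)\le0$ forces $\|\theta\|_1\le K:=4K_0/\delta$.

**Step 2: selection of boundedly many rivals.** Let $\mathbb Q_\theta$ be $\mathbb P^*$ tilted by $e^{\theta\cdot Y}$. The time blocks remain independent under $\mathbb Q_\theta$. Each $Y_j$ is a sum of at most $2N/L$ independent terms in $[-L,L]$, so $\partial_j^2\Lambda^*\le2L$.

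Start with $S=\emptyset$, and let $\theta$ minimise $\Lambda^*$ over non-negative vectors supported on $S$. If $\partial_j\Lambda^*(\theta)<-\varepsilon$ for some $j$, add $j$ to $S$ and repeat. Each addition lowers the minimum by at least $\varepsilon^2/(4L)$. The procedure therefore stops with
$$|S|\le4LK_0/\varepsilon^2,\qquad\|\theta\|_1\le K,\qquad\mathbb E_{\mathbb Q_\theta}Y_j\ge-\varepsilon N\ \text{ for all }j,\qquad\mathbb E_{\mathbb Q_\theta}[\theta\cdot Y]=0.$$
The last identity is the first-order condition for the minimum.

**Step 3: control of all the rivals.** Let $\mathcal D=\{|\theta\cdot Y|\le N^{2/3}\}$. By Chebyshev's inequality, $\mathbb Q_\theta(\mathcal D)\to1$. Undoing the tilt and using Hoeffding's inequality, we get
$$\mathbb P^*(\mathcal D)\ge e^{N\Lambda^*(\theta)-o(N)},\qquad\mathbb P^*(\mathcal D,\ Y_j<-2\varepsilon N)\le e^{N\Lambda^*(\theta)-\varepsilon^2N/(4L)+o(N)}.$$

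Each of these events concerns at most $|S|+2$ teams. So (17) applies with the factor $e^{\omega N}$, where $\omega=4(4LK_0/\varepsilon^2+2)\psi_q$. Since $q^2\psi_q\to0$, we can choose $q$ such that $2\omega<\varepsilon^2/(8L)$. A union bound over $j$, now under $\mathbb P$, gives
$$\mathbb P(W_w\ge W_j-3\varepsilon N\text{ for all }j)\ge e^{N\Lambda^*(\theta)-\omega N-o(N)}.$$

**Step 4: from a near win to a win.** In each outcome of the last event, reverse $\lfloor3\varepsilon N\rfloor+1$ defeats of $w$, or all its defeats if there are fewer. Then $w$ is the sole winner. By (E), the probability of an outcome is multiplied by at least $\delta^{3\varepsilon N+1}$. Each image has at most $\sum_{k\le3\varepsilon N+1}\binom Nk$ preimages. The total cost is $e^{O(\varepsilon\log(1/\varepsilon))N}$.

Finally, (17) gives
$$N\Lambda^*(\theta)\ge\log\mathbb E\exp\Big(\sum_j\theta_j(W_w-W_j)\Big)-(K\varepsilon+\omega)N.$$
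Letting $\varepsilon\to0$ proves (a). ∎

*Proof of Theorem 1.6(b).* Write $\ell_+=\ell(s_+)\le1-\delta$. The preceding proof, applied to the single variable $Y=W_w^\circ-xN$, shows that for $x\le1-\delta/2$,
$$\log\mathbb P(W_w\ge xN)=\min_{\theta\ge0}\log\mathbb Ee^{\theta(W_w-xN)}+o(N).\tag{18}$$
The minimum is attained in $[0,K]$.

*Existence of $\Lambda$.* Replace the strength of a team $i$ by $s_-$. For a blind calendar, $\log\mathbb E^*e^{\theta W_i^\circ}$ is then, up to the last block, a sum of i.i.d. bounded functions of the opponents' strengths. By Hoeffding's inequality, its ratio to $N$ converges almost surely to a constant, uniformly in $i$.

For $i=w$ the replacement costs $o(N)$, because $s_w\to s_-$ and $f$ is continuous. Passing to $\log\mathbb Ee^{\theta W_w}$ costs at most $(\theta\varepsilon+4\psi_q)N$. Hence $N^{-1}\log\mathbb Ee^{\theta W_w}$ converges to a constant. The same approximation identifies this constant with $\Lambda(\theta)$. All these functions are $1$-Lipschitz in $\theta$, so the convergence is locally uniform.

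By (18), $-N^{-1}\log\mathbb P(W_w\ge xN)$ converges to a $K$-Lipschitz function of $x$ that equals $\mathcal I$ at $x=\ell_+$.

*Upper bound.* Let $S$ consist of the $k$ strongest teams, whose means are $(\ell_++o(1))N$. If $w$ is champion and $W_w\le(\ell_+-3\varepsilon)N$, then
$$\sum_{j\in S}(W_j^\circ-\mathbb EW_j^\circ)\le-\varepsilon kN.$$
Under $\mathbb P^*$, this sum is a function of independent form blocks and of independent uniform variables deciding the matches. The squares of its bounded differences add up to at most $3kNL$. By McDiarmid's inequality and (17),
$$\mathbb P\big(w\text{ is champion},\ W_w\le(\ell_+-3\varepsilon)N\big)\le e^{-kN(\varepsilon^2/(2L)-4\psi_q)}\le e^{-2K_0N},\tag{19}$$
on choosing first $q$ and then $k$ large. Since $\mathcal I\le\log(1/\delta)$, this term is negligible.

*Lower bound.* Condition on $\xi^w$ and on the results of the matches of $w$. The other forms remain independent. The form $\xi^k$ acquires a density that is at most $1/\delta$ and depends only on $\xi^k_{d(w,k)}$.

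Given also $\xi^j$, the remaining matches of $j$ are independent, with total mean $m_j+A_j+O(1+\kappa_{wj})$. Under the conditioning, the event $|A_j|>\varepsilon N/2$ still has probability $o(1/N)$, as in the proof of Theorem 1.1(b). By Hoeffding's inequality and a union bound, all teams $j\ne w$ have $W_j<(\ell_++\varepsilon)N$ with conditional probability $1-o(1)$. This is uniform in the conditioning. Thus
$$\mathbb P(w\text{ is champion})\ge(1-o(1))\,\mathbb P\big(W_w\ge(\ell_++\varepsilon)N\big).$$
Let $\varepsilon\to0$ in both bounds. ∎

*Proof of Example 1.7(iii).* The existence of $\Lambda$ and the bound (19) did not use the condition on $\kappa$. By (2) and Hoeffding's inequality for a finite Markov chain, $\Lambda(\theta)\le\theta\ell(s_-)+C\theta^2$. So $\mathcal I$ is positive and is attained at some $\theta>0$.

Let $\mathbb Q$ be $\mathbb P$ tilted by $e^{\theta W_w}$. Under $\mathbb Q$, given $\xi^w$, the other forms are independent. Team $k$ has form $1$ on day $d(w,k)$ with probability at least $\frac12+c$. It therefore has form $1$ on the next day with probability at least $\frac12+c\tau$. If $w+1<N$, that next day is $d(w+1,k)$ for all but $O(1)$ values of $k$.

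Given $\xi^w$ and $\xi^{w+1}$, the mean of $W_{w+1}$ is thus at least $m_{w+1}+A_{w+1}+c'N$. The form $\xi^{w+1}$ has bounded density under $\mathbb Q$, so the same concentration inequalities apply. We obtain constants $c_1,c_2>0$ such that, whenever $s_{w+1}\ge1-c_1$ and $N$ is large,
$$\mathbb Q\big(W_{w+1}\le(\ell_++c_1)N\big)\le e^{-c_2N}.$$

Split according to whether $W_w/N$ is below $\ell_+-3\varepsilon$, above $\ell_++c_1$, or between the two. This gives
$$\mathbb P(w\text{ is champion})\le e^{-2K_0N}+e^{-\mathcal IN+o(N)}\big(e^{-\theta c_1N}+e^{(3\theta\varepsilon-c_2)N}\big).$$
For small $\varepsilon$, the right-hand side is at most $e^{-(\mathcal I+c)N}$.

By the conditional Borel–Cantelli lemma, infinitely many lower records of $(s_i)$ are followed by three strengths above $1-c_1$. So the required configuration occurs for infinitely many even $N$. ∎

## Appendix A. Estimates for sums of weakly dependent random variables

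In Lemmas A.1 and A.3, the variables $Y_1,\dots,Y_T$ are centred, each takes values in an interval of length one, and their strong mixing coefficients are at most $\alpha_n$. They need not be stationary.

**Lemma A.1** ([Rio17, Lemma 5.2 and Theorem 6.2]).

(a) *Consider the sums of the $Y_t$ over disjoint intervals at mutual distance at least $q$. On an enlarged space, there are independent variables with the same marginal laws as these sums, at total $L^1$-distance at most $2T\alpha_q$ from them.*

(b) *For every $\rho\ge1$ there are $c,C>0$ such that, for all $x>0$,*
$$\mathbb P\Big(\Big|\sum_tY_t\Big|\ge x\Big)\le C\Big(\frac T{x^2}\sum_{h=0}^T\alpha_h\Big)^\rho+\frac{CT\alpha_{\lfloor cx\rfloor}}x.$$

**Lemma A.2** ([Zai87, Theorem 1.1]). *Let $X$ be a sum of independent centred vectors in $\mathbb R^k$, each of norm at most $\tau$. Let $G$ be centred Gaussian with the same covariance. For every Borel set $B$, with $\varepsilon$-neighbourhood $B^\varepsilon$,*
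$$\mathbb P(X\in B)\le\mathbb P(G\in B^\varepsilon)+C_ke^{-c_k\varepsilon/\tau}.$$
*The same holds with $X$ and $G$ exchanged.*

**Lemma A.3.** *Let $\sum\alpha_n<\infty$ and $X=T^{-1/2}\sum_tY_t$. For fixed $\lambda$, uniformly over such sequences, $\mathbb Ee^{\mathrm i\lambda X}-e^{-\lambda^2\operatorname{Var}(X)/2}\to0$ as $T\to\infty$.*

*Proof.* We follow Bolthausen's argument [Bol82], which does not need stationarity. Since $n\alpha_n\to0$, we can choose $m\to\infty$ with $m=o(\sqrt T)$ and $\sqrt T\alpha_m\to0$. Put
$$X_t=T^{-1/2}\sum_{|u-t|\le m}Y_u,\qquad Q=T^{-1/2}\sum_tY_tX_t.$$
Separating first the future and then the past gives $\mathbb E[Y_te^{\mathrm i\lambda(X-X_t)}]=O(\alpha_m)$. Also $\mathbb EX_t^2=O(m/T)$. A Taylor expansion shows that $\varphi(\lambda)=\mathbb Ee^{\mathrm i\lambda X}$ satisfies
$$\varphi'(\lambda)=-\lambda\,\mathbb E[Qe^{\mathrm i\lambda X}]+o(1),$$
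locally uniformly in $\lambda$. Moreover, $\mathbb EQ=\operatorname{Var}X+o(1)$.

To bound $\operatorname{Var}Q$, consider $\operatorname{Cov}(Y_tY_u,Y_{t'}Y_{u'})$ with $|t-u|,|t'-u'|\le m$. If $|t-t'|>3m$, it is $O(\alpha_{|t-t'|-2m})$. Otherwise it is $O(\alpha_g)$, where $g$ is the distance between the two smallest indices. Summing gives $\operatorname{Var}Q=O(m^2/T)\to0$.

Thus $\varphi'(\lambda)=-\lambda\operatorname{Var}(X)\varphi(\lambda)+o(1)$, and integration concludes the proof. ∎
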